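# Sumset Extractors with Linear-Size Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of Boolean functions on $n$ bits is presented such that: (i) each function extracts an almost unbiased bit from the sum of any two independent sources of min-entropy $n/(\log n)^c$, for an absolute constant $c>0$; (ii) it is computed by a circuit with $O(n)$ gates; and (iii) that circuit can be constructed in deterministic polynomial time. In particular, two-source extraction from sublinear entropy requires only a constant number of operations per input bit. It also follows that being a sumset disperser for sublinear entropy does not imply a superlinear circuit lower bound. The main ingredient is a code, built from Tanner codes on Cayley graphs, that raises the rank of a subspace from a vanishing fraction of the message length to a constant fraction of a typical block. Its encoding cost per bit does not depend on the initial fraction.

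## I. Introduction

In this work, we study the circuit complexity of seedless randomness extraction. Let $F=\mathrm{GF}(2)$. A function $f:F^n\to F$ is a *sumset extractor* for entropy $k$ with error $\epsilon$ if
$$\left|\Pr_{a\in A,\,b\in B}[f(a+b)=1]-\tfrac12\right|\le\epsilon$$
for all sets $A,B\subseteq F^n$ of size at least $2^k$. For integer $k$, the same bound then holds, by convexity, for any two independent sources of min-entropy $k$. If $f$ is only required to be nonconstant on $A+B$, it is a *sumset disperser*. Taking $A$ and $B$ supported on the two halves of the coordinates gives two-source extractors and dispersers. Taking them to be cosets of one subspace gives the affine versions.

Chor and Goldreich [11] showed that the inner product, which has linear size, is a two-source extractor for entropy rates above $1/2$. Bourgain [6] went below that rate, and Chattopadhyay and Zuckerman [10] reached polylogarithmic entropy. Sumset sources were introduced by Chattopadhyay and Li [8]. For the sum of two sources, polylogarithmic entropy was attained by Chattopadhyay and Liao [9], and logarithmic entropy by Li [24]. More recently, Doron and Goodman [13] obtained two-source extractors with negligible error for entropy $n^{1-\Omega(1)}$, and Li [25] obtained sumset extractors with exponentially small error at every constant rate.

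These works bound the running time by a polynomial. For *seeded* extractors much more is known. The hash functions of Ishai *et al.* [21] give linear size with a long seed, and Doron and Ribeiro [14] obtain nearly linear time with a short one. We are not aware of an earlier $O(n)$ bound, explicit or not, even for two-source dispersers of entropy $o(n)$.

The question also bears on lower bounds. The bounds $(3+\frac1{86})n-o(n)$ of Find *et al.* [16] and $3.1n-o(n)$ of Li and Yang [22] hold for every affine disperser of sublinear dimension. Golovnev and Gurumukhani [17] have since used the stronger sumset property, at logarithmic entropy, in an approach toward superlinear bounds. One may thus ask whether that property already forces superlinear size when the entropy is $o(n)$.

We show that it does not.

**Theorem I.1.** *There are absolute constants $c,C>0$ such that, for every sufficiently large $n$, there is a function $f:F^n\to F$ with the following properties:*

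- **(P1)** *It is a sumset extractor for entropy $n/(\log n)^c$ with error $(\log n)^{-c}$.*
- **(P2)** *It is computed by a circuit with at most $Cn$ gates of fan-in two.*
- **(P3)** *The circuit can be constructed deterministically in time polynomial in $n$.*

The size is optimal up to the constant $C$, which is large and which we do not optimize. The improvement is in size only: our entropy, error, and output length are weaker than those of the polynomial-size constructions above. We do not know whether linear size is possible at entropy $n^{1-\Omega(1)}$.

Section II lists the known results that we use. Section III contains the main ingredient, a linear-size code that spreads the rank of every large subspace over short blocks. In Section IV we use this code to compress a sumset source to a shorter word that neither summand can predict. In Section V such a word is used to sample coordinates of the source itself. These parts are combined in Section VI.

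## II. Notation and building blocks

Logarithms are to base $2$, and $[N]=\{1,\dots,N\}$. We write $\mathrm{Poly}(x)$ for a quantity bounded by a fixed, absolute power of $x\ge2$. The *cost* of a circuit is its number of gates plus its number of output bits. A *rectangle* is a set $A\times B$, and $(a,b)$ denotes a uniformly distributed element of the rectangle under discussion. All the objects in the next list can be constructed in polynomial time.

**(B1) Connectors.** An *$\eta$-connector* on $[N]$ is a family of strictly increasing partial maps $[N]\to[N]$ with the following property: for any $S,S'\subseteq[N]$ of size at least $\eta N$, some map sends an element of $S$ into $S'$. For every $N$ and $\eta\in(0,\frac12]$ there is an $\eta$-connector whose size is $\mathrm{Poly}(1/\eta)$ and depends only on $\eta$.

Indeed, for all large $N$, Bourgain and Yehudayoff [7] give $O(1)$ such maps that expand every set of size at most $N/2$ by a fixed factor greater than $1$. Add the identity and the inverses, and take all compositions of length $O(\log(1/\eta))$. For bounded $N$, take all one-point maps.

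**(B2) Codes.** There are binary linear codes of constant rate and constant relative distance with encoders of linear size and logarithmic depth [32]. Also, for every $\xi>0$ there is $\theta\in(0,1)$ such that, for all large $\Delta$, some binary code of length $\Delta$ and distance at least $\theta\Delta$ has a parity-check matrix with at most $\xi\Delta$ rows and $O_\xi(\Delta)$ nonzero entries [31]. Intermediate lengths are obtained by padding or shortening.

**(B3) Small-bias sets** [27], [1]. For every $\lambda>0$ there is an integer $C_\lambda\ge2$ such that, for every $m$, there are vectors $g_1,\dots,g_\Delta\in F^m$, with $\Delta=C_\lambda m$, on which every nontrivial character has average at most $\lambda$ in absolute value. By the mixing inequality [2], every $S\subseteq F^m$ then satisfies
$$\#\{(v,i):\ v\in S,\ v+g_i\in S\}\le\Delta|S|\,(|S|/2^m+\lambda).\tag{1}$$

**(B4) Linear seeded extractors.** Let $M\ge2$ be a power of two and let $\eta\in(0,\frac12]$. There are integers $w\ge1/\eta$ and $Y$, both $\mathrm{Poly}((\log M)/\eta)$, and linear maps $E_1,\dots,E_Y:F^w\to F^{\log M}$ with the following property. If $\tau:[Y]\times F^{\log M}\to[0,1]$ has average at least $2\eta$, then at most $2^{\eta w}$ words $z$ satisfy $\frac1Y\sum_y\tau(y,E_y(z))<\eta$.

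This is Trevisan's strong extractor [33], [29] for entropy $\eta w$ and error $\eta$. Its seed length is $O(\log w)$ when $w$ is a large fixed power of $(\log M)/\eta$.

**(B5) Multiselection** [20]. Given $M$ bits and $q$ addresses, the addressed bits can be output by a circuit of size $O(M+q\log^3M)$ and depth $O(\log(M+q))$.

**(B6) Polynomial-size sumset extractors** [9, Theorem 1]. There are sumset extractors on $n$ bits for entropy $\mathrm{Poly}(\log n)$, with error $n^{-\Omega(1)}$ and size $\mathrm{Poly}(n)$.

**(B7) Majority.** Suppose that, among $R$ random bits, all but $q\le R/2$ have the property that each nonempty parity of at most $t$ of them has bias at most $\epsilon$. Then the majority of all $R$ bits has bias
$$O\left((\log t)/\sqrt t+(q+1)/\sqrt R+R^t\epsilon\right).$$
This follows from [3] and [12], as in Viola [34].

## III. Construction of rank-spreading codes

A *block map* is a linear map $L=(L_v)_{v\in[V]}:F^\ell\to(F^e)^V$. Its *length* is $Ve$, and its *density* on a subspace $W\subseteq F^\ell$ is
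$$\rho(L,W)=\frac1{Ve}\sum_{v\in[V]}\dim L_v(W).$$
Cutting every block into equal sub-blocks does not decrease the density. A lower bound on the density is a weak form of the subspace-design property of Guruswami and Xing [18].

**Theorem III.1.** *There is an absolute constant $C$ such that, for every $\zeta\in(0,\frac12]$ and all positive integers $\ell$ and $e\le\zeta^C\log\ell$, there is an explicit block map on $F^\ell$, with blocks of length $e$ and cost at most $C\ell$, whose density is at least $1/8$ on every subspace of dimension at least $\zeta\ell$.*

The essential point is that the cost does not depend on $\zeta$. The proof uses a lemma and a proposition. The lemma raises the density at a cost that does depend on the initial density, so we apply it only with constant parameters. Like the condensers of Li and Zhong [26], it is based on dimension expanders. It is proved in Appendix A.

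**Lemma III.2.** *For every $\eta\in(0,\frac12]$ there are positive integers $J(\eta)$ and $C(\eta)$ such that the following holds. Every block map $L$ with blocks of length $J(\eta)e$ can be composed with a linear map, of cost at most $C(\eta)$ times the length of $L$, so that the result $L'$ has blocks of length $e$ and, for every $W$,*
$$\rho(L,W)\ge\eta\ \Longrightarrow\ \rho(L',W)\ge1/8 .$$

The proposition concerns a Tanner code. As in Roth and Skachek [30], we group its bits into one symbol per vertex and treat the list of local syndromes as a shorter word to be encoded separately. The conclusion is a list-recovery statement, related to those of Hemenway and Wootters [19], for lists whose size is exponential in the degree.

**Proposition III.3.** *For every integer $Q\ge2$ there are constants $\eta_Q,\mu_Q>0$ such that, for all large $\ell$, there exist*

- *a block map $L$ on $F^\ell$ that uses no gates, has length at most $8\ell$, and has blocks of length at least $\log\ell$, and*
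- *a linear map $H:F^\ell\to F^{\lfloor\ell/Q\rfloor}$ of cost $O_Q(\ell)$,*

*for which every subspace $W\subseteq\ker H$ with $\rho(L,W)<\eta_Q$ has dimension at most $\ell^{1-\mu_Q}$.*

*Proof:* Let $\theta$ be given by (B2) for $\xi=1/(8Q)$, and set
$$\lambda=\theta/40,\qquad\alpha=\theta/(40C_\lambda),\qquad\eta_Q=\alpha^2.$$
Take the least $m$ for which $V=2^m$ and $\Delta=C_\lambda m$ satisfy $V\Delta\ge2\ell$. For large $\ell$ we have $V\Delta\le8\ell$ and $\Delta\ge\log\ell$.

Consider the Cayley graph on $F^m$ with the generators in (B3). Its edges are the pairs $(v,i)$, where $(v,i)$ is identified with $(v+g_i,i)$; loops are allowed. Write $x\in F^\ell$ on $\ell$ of the edges and zeros on the others. Let $L_v(x)\in F^\Delta$ list the values on $(v,1),\dots,(v,\Delta)$. Let $H(x)$ list the syndromes of all the words $L_v(x)$ with respect to the code in (B2), padded with zeros.

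Fix $W\subseteq\ker H$ with $\rho(L,W)<\alpha^2$. The set $S_0$ of vertices with $\dim L_v(W)>\alpha\Delta$ has size less than $\alpha V$. We proceed in two steps.

*Step 1: Removing the vertices of high rank.* For $|S|\le2\alpha V$, the right-hand side of (1) is at most $\theta\Delta|S|/10$. Start with $S=S_0$, and repeatedly add any vertex $v$ for which $v+g_i\in S$ for at least $\theta\Delta/2$ indices $i$. If $S_0$ is empty, nothing is added. Otherwise, after $|S_0|$ additions the left-hand side of (1) would be at least $\theta\Delta|S|/4$, which is impossible. So the process stops with $|S|\le2\alpha V$. Let $K$ be the complement of $S$.

A word $x\in W$ with $L_v(x)=0$ for all $v\in K$ is zero. Indeed, the set $S'=\{v:L_v(x)\ne0\}$ lies in $S$. Each of its vertices has at least $\theta\Delta$ nonzero edges, all leading into $S'$. By (1), $S'$ is empty.

*Step 2: Determining the blocks in $K$ from a few of them.* Let $m'=\lceil(1+\theta/10)m\rceil$. Choose $z\in F^m$ and $i_1,\dots,i_{m'}\in[\Delta]$ uniformly and independently, and define
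$$v(\omega)=z+\sum_j\omega_j\,g_{i_j},\qquad\omega\in\{0,1\}^{m'}.$$
The map $\omega\mapsto v(\omega)$ fails to be onto only if some nonzero functional vanishes on all the chosen generators. This has probability at most $2^m((1+\lambda)/2)^{m'}\le2^{-\theta m/20}$.

Call $j$ *usable* at $\omega$ if $\omega_j=1$ and $v(\omega)+g_{i_j}\in K$. Call $\omega$ *exceptional* if $v(\omega)\in K$ and some nonzero $u\in L_{v(\omega)}(W)$ has $u_{i_j}=0$ for every usable $j$.

For fixed $\omega$, the vertex $v(\omega)$ is independent of $(i_1,\dots,i_{m'})$, because $z$ is uniform. If $v\in K$, then $L_v(W)$ has at most $2^{\alpha\Delta}$ elements. Each nonzero element $u$ has weight at least $\theta\Delta$, so at least $\theta\Delta/2$ indices $i$ satisfy both $u_i=1$ and $v+g_i\in K$. Hence the expected number of exceptional points is at most
$$\sum_\omega2^{\alpha\Delta}(1-\theta/2)^{|\omega|}=2^{\theta m/40}(2-\theta/2)^{m'}\le2V^{1-\theta/5},$$
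where $|\omega|$ is the Hamming weight and we used $\log(1-\theta/4)\le-\theta/3$. We may therefore fix a choice for which $v(\cdot)$ is onto and at most $6V^{1-\theta/5}$ points are exceptional.

Suppose that $x\in W$ satisfies $L_{v(\omega)}(x)=0$ for every exceptional $\omega$. We show by induction on $|\omega|$ that the same holds whenever $v(\omega)\in K$. Let $j$ be usable at $\omega$. Changing $\omega_j$ to $0$ gives a point of smaller weight whose image is $v(\omega)+g_{i_j}\in K$. The block of that vertex is zero, and it contains the edge $(v(\omega),i_j)$. Thus $L_{v(\omega)}(x)$ vanishes at $i_j$ for every usable $j$. If $\omega$ is not exceptional, this forces $L_{v(\omega)}(x)=0$, which completes the induction.

By Step 1 we get $x=0$. Therefore $\dim W\le6\Delta V^{1-\theta/5}\le\ell^{1-\theta/6}$ for large $\ell$. ∎

*Proof of Theorem III.1:* We apply the proposition repeatedly to the syndromes, in a cascade similar to Spielman's [32]. The constants are fixed in the following order:
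$$J_0=J(1/24),\qquad Q=2\,C(1/24),\qquad J_1=J(\eta_Q/2).$$
Let $r$ be the least integer with $Q^r\ge4/\zeta$. Put $\ell_0=\ell$, $\ell_{i+1}=\lfloor\ell_i/Q\rfloor$, and $e_i=J_0^{\,i}e$. Both $Q^r$ and $J_0^{\,r}$ are $\mathrm{Poly}(1/\zeta)$. So, for $C$ large enough, the hypothesis ensures that $\ell_r$ is large and that $J_1e_r\le\log\ell_r$.

Let $L^{(i)}$ and $H_i$ be given by Proposition III.3 for the length $\ell_i$, and define $x_0=x$ and $x_{i+1}=H_i(x_i)$. For $i<r$, pad each block of $L^{(i)}(x_i)$ with zeros to a multiple of $J_1e_{i+1}$; this at most halves the density. Cut the blocks to that length and apply Lemma III.2. The result $X_i$ has blocks of length $e_{i+1}$ and cost at most $C'\ell_i$, where $C'$ is absolute. Its density is at least $1/8$ whenever that of $L^{(i)}$ is at least $\eta_Q$.

Next define block maps $Z_r,\dots,Z_0$, where $Z_i$ has blocks of length $e_i$. The map $Z_r$ is a single zero block. To obtain $Z_i$, concatenate $X_i$ and $Z_{i+1}$, repeating the shorter of the two until its length is between one half and all of the other length. Then apply Lemma III.2 with $\eta=1/24$. Each part occupies at least a third of the concatenation. Hence $Z_i$ has density at least $1/8$ whenever $X_i$ or $Z_{i+1}$ does.

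By downward induction, the length of $Z_i$ is at most
$$2\,C(1/24)\cdot\max\{C'\ell_i,\ QC'\ell_{i+1}\}=QC'\ell_i.$$
Level $i$ thus costs $O(\ell_i)$, and $Z_0$ costs $O(\ell)$ in total.

Finally, suppose that $\rho(Z_0,W)<1/8$, and let $W_i$ be the image of $W$ under $x\mapsto x_i$. Then $\rho(L^{(i)},W_i)<\eta_Q$ for all $i<r$. Applying the proposition to $W_i\cap\ker H_i$ gives $\dim W_i\le\dim W_{i+1}+\ell^{1-\mu_Q}$. Therefore
$$\dim W\le\zeta\ell/4+r\,\ell^{1-\mu_Q}<\zeta\ell.\qquad∎$$

## IV. Quadratic digests

A word $s=s(a,b)\in F^\sigma$ is *$\gamma$-unpredictable* on $A\times B$ if, for every function $\psi$, each of the events $s=\psi(a)$ and $s=\psi(b)$ has probability at most $2^{-\gamma\sigma}$.

A map $\Phi:F^\ell\to F^\sigma$ is a *$(\zeta,\gamma)$-digest* if the following holds for every rectangle and every linear map $y$ into $F^\ell$: when $y(a)$ and $y(b)$ both have min-entropy at least $\zeta\ell$, the word $\Phi(y(a+b))$ is $\gamma$-unpredictable.

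**Theorem IV.1.** *There is an absolute constant $C$ such that the following explicit digests on $F^\ell$ exist for every $\zeta\in(0,\frac12]$.*

*(i) For every integer $e$ with $\zeta^{-C}\le e\le\zeta^C\log\ell$: a $(\zeta,\Omega(\zeta))$-digest with $\sigma=\Theta(\ell/e)$ and cost $O(\ell)$.*

*(ii) For every integer $V$ with $\zeta^{-C}\le V\le\zeta^C\ell$: a $(\zeta,1/\mathrm{Poly}(1/\zeta))$-digest with $V\le\sigma\le V\cdot\mathrm{Poly}(1/\zeta)$ and cost $\ell\cdot\mathrm{Poly}(1/\zeta)$.*

*All implied constants are absolute.*

We need the following lemma, which is proved in Appendix A. The *polar form* of a homogeneous quadratic map $q$ is the bilinear map $q(u+u')+q(u)+q(u')$.

**Lemma IV.2.** *For $\eta\in(0,\frac12]$ and $w\ge2/\eta$, there is a homogeneous quadratic map on $F^w$, with $\mathrm{Poly}(1/\eta)$ outputs and cost $w\cdot\mathrm{Poly}(1/\eta)$, whose polar form is not identically zero on $U\times U'$ for any subspaces $U,U'$ of dimension at least $\eta w$.*

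*Proof of Theorem IV.1:* In both cases we start from a block map $L:F^\ell\to(F^e)^V$ whose density is at least $2\eta$ on every subspace of dimension at least $\kappa=\zeta\ell/4$. In case (i) we use Theorem III.1, with $\eta=1/16$. In case (ii) we pad the input and cut it into $V$ blocks of length $e=\lceil\ell/V\rceil$, with $\eta=\zeta/16$. For $C$ large, both cases have $Ve=\Theta(\ell)$, $V\le\zeta\ell/4$, and $\eta e\ge2$. The density bound has the following consequence:

$(*)$ *If $L_v(x)$ is confined to a given affine subspace of dimension less than $\eta e$ for each of at least $(1-\eta)V$ given indices $v$, then there are at most $2^\kappa$ possibilities for $x$.*

Indeed, the differences of such words $x$ form a subspace of density less than $2\eta$.

Take an $(\eta/2)$-connector on $[V]$. For each of its maps $\varphi$ and each $v$, let $\Phi(x)$ contain the value of the map of Lemma IV.2, with parameter $\eta/2$, at $(L_v(x),L_{\varphi(v)}(x))\in F^{2e}$. Where $\varphi(v)$ is undefined, output zeros. The cost and the length $\sigma$ are as claimed.

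Let $p=\Pr[\Phi(y(a+b))=\psi(a)]$; the event involving $\psi(b)$ is symmetric. We bound $p$ by a counting argument of the Kővári–Sós–Turán type. Let $r=4e+1$, choose $a_0,\dots,a_r\in A$ independently, and put
$$B^*=\{b\in B:\ \Phi(y(a_j+b))=\psi(a_j)\text{ for all }j\}.$$
By convexity, the expectation of $|B^*|/|B|$ is at least $p^{r+1}$.

Reveal the elements $a_j$ one at a time. Call block $v$ *saturated* once the affine hull of the revealed words $L_v(y(a_j))$ has dimension at least $\eta e$. Call step $j\ge1$ *stalled* if fewer than $\eta V/2$ blocks are saturated before it, and it enlarges the hull in fewer than $\eta V/2$ unsaturated blocks. By $(*)$ and a union bound over sets of blocks, each step is stalled with probability at most $2^{V+\kappa-\zeta\ell}\le2^{-\zeta\ell/2}$.

The hulls of unsaturated blocks can be enlarged at most $V\lceil\eta e\rceil<r\eta V/2$ times in total. So, if no step is stalled, at least $\eta V/2$ blocks end up saturated. Assume that this occurs.

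For $b,b'\in B^*$, the four values of $\Phi\circ y$ at $a_j+b$, $a_j+b'$, $a_0+b$, and $a_0+b'$ sum to zero. Hence the polar form of $\Phi$ vanishes on the product of the span of the words $y(a_j+a_0)$ and the span of the words $y(b+b')$.

Suppose that $L_v(y(B^*))$ had affine dimension at least $\eta e$ for at least $\eta V/2$ indices $v$. The connector would then pair one of them with a saturated block, contradicting Lemma IV.2. Thus $(*)$ applies to $y(B^*)$, and $|B^*|/|B|\le2^{\kappa-\zeta\ell}$.

We conclude that $p^{r+1}\le(r+1)2^{-\zeta\ell/2}$, and so
$$p\le2^{\,1-\zeta\ell/(12e)}\le2^{-\zeta\ell/(24e)}.$$
Since $\ell/e=\Theta(V)$, this gives the stated value of $\gamma$ in both cases. ∎

## V. Sampling algorithm

We next use a digest to choose coordinates of the source. Let $n=GM$, where $M\ge2$ is a power of two, and divide $[n]$ into $G$ *groups* of $M$ consecutive positions. For a list $S$ of positions, $x_S$ denotes the corresponding list of bits of $x$. The next lemma is proved in Appendix B.

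**Lemma V.1.** *There is an absolute constant $C$ such that the following holds. Let $\epsilon\in(0,\frac12]$ and $u=((\log M)/\epsilon)^C$, and suppose that $\sigma\ge u$ and $G\ge\sigma u$. Then one can explicitly assign to each $s\in F^\sigma$ a list $S(s)$ with $D$ positions in each group so that, for every $T\subseteq[n]$ of size at least $\epsilon n$, all but at most $2^{\epsilon\sigma}$ words $s$ satisfy*
$$|T\cap S(s)|\ge\nu G.$$
*Here $D$ and $1/\nu$ are $\mathrm{Poly}(1/\epsilon)$ and depend only on $\epsilon$. The offsets of the positions within their groups are linear functions of $s$, of total cost $G\cdot\mathrm{Poly}((\log M)/\epsilon)$.*

Sampling with an independent seed preserves min-entropy, as shown by Nisan and Zuckerman [28]. The next theorem is a version of that fact for a seed that is computed from the source.

**Theorem V.2.** *Let $A,B\subseteq F^n$ have size at least $2^{\delta n}$, where $\delta n\ge4$, and let $P$ be a linear map with at most $\delta n/4$ output bits. Let $s\in F^\sigma$ be a function of $P(a+b)$ that is $\gamma$-unpredictable on $A\times B$. Take $S(\cdot)$ from Lemma V.1 with $\epsilon\le\min\{\gamma/2,\delta^2/64\}$.*

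*Then all but a fraction $6\cdot2^{-\delta n/4}+4\cdot2^{-\gamma\sigma/2}$ of $A\times B$ can be partitioned into rectangles $A'\times B'$ on which:*

1. *$P(a)$ and $P(b)$, and hence $s$, are constant;*
2. *$|A'|,|B'|\ge2^{\delta n/4}$;*
3. *$a_{S(s)}$ and $b_{S(s)}$ have min-entropy at least $\nu G-1$.*

*Proof:* Partition $A$ and $B$ into fibers of $P$. Within a fiber, define the *predicted bit* after a prefix as the more frequent next bit, with ties resolved to $0$. Let $T(a)$ be the set of positions at which $a$ differs from the predicted bit. For any fixed list $S$ and word $z$, a uniform element $a$ of the fiber satisfies
$$\Pr\left[a_S=z\ \text{ and }\ |T(a)\cap S|\ge\nu G\right]\le2^{-\nu G}.\tag{2}$$
To see this, reveal the bits of $a$ in order. After $i$ bits, consider $2^{|T(a)\cap S\cap[i]|}$ times the indicator that $a$ has so far agreed with $z$. This quantity is a supermartingale, because it doubles only on an event of conditional probability at most $1/2$, and it drops to zero if that event fails. Markov's inequality gives (2).

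An element $a$ is determined by $P(a)$ and $T(a)$. There are at most $2^{2\sqrt\epsilon\,n}\le2^{\delta n/4}$ subsets of $[n]$ of size less than $\epsilon n$. Hence $|T(a)|<\epsilon n$ for at most a fraction $2^{-\delta n/2}$ of $A$.

Say that $a$ *fails* for $s$ if $|T(a)\cap S(s)|<\nu G$. Each $a$ with $|T(a)|\ge\epsilon n$ fails for at most $2^{\epsilon\sigma}$ words, and the list of these words depends on $a$ alone. By unpredictability, $a$ fails for the actual word $s$ with probability at most $2^{-\delta n/2}+2^{-\gamma\sigma/2}$. The same holds for $b$.

On a product of two fibers the word $s$ is constant, so the pairs in which neither element fails form a rectangle $A'\times B'$. Keep this rectangle if both fibers have size at least $2^{\delta n/2}$ and each of $A'$ and $B'$ contains at least half of its fiber. Items 1 and 2 are then immediate, and item 3 follows from (2).

The small fibers account for at most a fraction $2\cdot2^{-\delta n/4}$ of $A\times B$. In every other product of fibers, we discard at most twice the number of failing pairs. Adding these losses gives the stated bound. ∎

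## VI. Construction of the extractor

### A. Outline of the construction

We would like to shorten the input until the polynomial-size extractor (B6) becomes affordable. No fixed linear map can do this, since its kernel may contain both $A$ and $B$. We therefore let the input choose the map.

The input is first encoded into $N$ blocks, at least half of which have entropy from both summands. Each block is compressed by the digest of Theorem IV.1(i), which then selects $o(n)$ bits of the input. This sample is short enough for the more expensive digest of Theorem IV.1(ii), which in turn selects a sample of length $n^{O(\beta)}$ for a small constant $\beta$. By Theorem V.2, after we condition on the block and on the first sample, the second sample is again a sumset source.

We can condition on only a few blocks at a time, so the extracted bits will have only bounded independence. We combine them by majority, following the framework of [10] and [34]. As in Ben-Aroya, Doron, and Ta-Shma [5], the blocks are grouped into committees so that very few committees are useless. Correlations between committees are removed by giving their samples geometrically increasing lengths, a device familiar from affine extractors [23].

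### B. Details of the construction

By padding with zeros we may assume that $n$ is a power of two. It then suffices to obtain entropy $\delta n$ and error $\delta$ for
$$\delta=\tfrac12(\log n)^{-c}.$$
Finitely many quantities of the form $\mathrm{Poly}(1/\delta)$ appear below, and their exponents do not depend on $c$. We choose $c$ last, so small that each of them is at most $(\log n)^{1/10}$ for large $n$. Set
$$t=\lceil\delta^{-3}\rceil,\qquad N=\lceil\delta^{-5}\rceil,\qquad R=N^4,\qquad g=\lceil\log R\rceil+2.$$
The construction has four ingredients.

*Blocks.* We need linear maps $y_1,\dots,y_N:F^n\to F^\ell$, with $\ell=\Theta(n/N)$ and total cost $O(n)$, such that any $N/4$ of the words $y_j(x)$ determine $x$. These come from the distance amplification of [1]. Encode $x$ by the first code in (B2), and cut the padded codeword into $N$ equal pieces. For $x\neq0$, at least $\eta_0N$ pieces are nonzero, where $\eta_0\le1/4$ is an absolute constant. Let $y_j(x)$ consist of the pieces that an $\eta_0$-connector maps to $j$. Then fewer than $N/4$ of the words $y_j(x)$ vanish.

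*Committees.* We need sets $\Gamma_1,\dots,\Gamma_R\subseteq[N]$, of size at most $g$, such that every set of at least $N/2$ indices is disjoint from fewer than $N$ of them. If each $\Gamma_i$ consists of $g$ random indices, this fails with probability at most $2^NR^N2^{-gN}<1$. Exhaustive search finds such sets in time $2^{\mathrm{Poly}(1/\delta)}\le n$.

*First stage.* Let $\zeta_1=\delta n/(4N\ell)=\Theta(\delta)$. Let $\Phi_1$ be the $(\zeta_1,\gamma_1)$-digest of Theorem IV.1(i) with $e=\lceil\sqrt{\log n}\,\rceil$, and let $\sigma_1$ be its output length. Let $S_1$ be the sampler of Lemma V.1 with
$$\epsilon_1=\min\{\gamma_1/2,\ (\delta/2)^2/64\}$$
and with group size a power of two $M_1=\Theta((\log n)^{1/4})$. Write $G_1=n/M_1$, and let $D_1$ and $\nu_1$ be the parameters of this sampler. The lemma applies because $\sigma_1\ge\sqrt n$ and $G_1/\sigma_1=\Omega((\log n)^{1/4})$.

*Second stage.* Fix an absolute constant $\beta\in(0,1/10)$ such that (B6) has size at most $\sqrt n$ on inputs of length at most $n^{4\beta}$. Let $\zeta_2=\nu_1/(2D_1)$. Let $\Phi_2$ be the $(\zeta_2,\gamma_2)$-digest of Theorem IV.1(ii) on $D_1G_1$ bits, with $V=\lceil n^\beta\rceil$. Put
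$$\epsilon_2=\min\{\gamma_2/2,\ (\delta/8)^2/64\},$$
and let $D_2$ and $\nu_2$ be the corresponding parameters in Lemma V.1.

Let $\Lambda$ and $G^{(0)}$ be the least powers of two that are at least $16gD_2/\nu_2$ and $n^{2\beta}$, respectively. For $i\in[R]$, let $S^{(i)}$ be the sampler with parameter $\epsilon_2$ and with $G^{(i)}=\Lambda^iG^{(0)}$ groups. Since $\Lambda^R\le2^{\mathrm{Poly}(1/\delta)}=n^{o(1)}$, we have $G^{(i)}=n^{2\beta+o(1)}$. The output length of $\Phi_2$ is $n^{\beta+o(1)}$, so Lemma V.1 applies here as well.

The function $f$ is defined in Figure 1.

---

**Input:** A word $x\in F^n$.

**(E1)** For $j\in[N]$, compute $s_j\leftarrow\Phi_1(y_j(x))$.

**(E2)** For $j\in[N]$, select $u_j\leftarrow x_{S_1(s_j)}$.

**(E3)** For $j\in[N]$, compute $s'_j\leftarrow\Phi_2(u_j)$.

**(E4)** For $i\in[R]$, select $w_i\leftarrow\big(x_{S^{(i)}(s'_j)}\big)_{j\in\Gamma_i}$.

**(E5)** For $i\in[R]$, let $z_i$ be the output of the extractor (B6) on $w_i$.

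**Output:** The majority of $z_1,\dots,z_R$.

---

*Fig. 1. Evaluation of the extractor $f$.*

### C. Complexity and analysis

We first verify (P2).

- Step (E1) costs $O(n)+N\cdot O(\ell)=O(n)$.
- In Step (E2), the offsets cost $NG_1\cdot\mathrm{Poly}((\log M_1)/\delta)=o(n)$. We apply (B5) once in each group, to all of its $ND_1$ addresses. This costs $G_1\cdot O(M_1+ND_1\log^3M_1)=O(n)$.
- Step (E3) costs $ND_1G_1\cdot\mathrm{Poly}(1/\delta)=o(n)$.
- Step (E4) uses $n^{2\beta+o(1)}$ addresses in total. They are computed at cost $o(n)$ and served by one application of (B5) to the whole input, at cost $O(n)$.
- Step (E5) and the majority cost $O(R\sqrt n)=o(n)$.

Every component is constructed in polynomial time, so (P3) holds too. The random choices in Sections III and IV occur only in the analysis.

We turn to (P1). Fix $A,B\subseteq F^n$ of size at least $2^{\delta n}$. On a given rectangle, call $j\in[N]$ *good* if both $y_j(a)$ and $y_j(b)$ have min-entropy at least $\zeta_1\ell=\delta n/(4N)$. Call a committee *good* if it contains a good index.

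**Lemma VI.1.** *All but a fraction $2^{-n^{\Omega(1)}}$ of $A\times B$ can be partitioned into rectangles, each having sides of size at least $2^{\delta n/2}$ and at least $N/2$ good indices.*

*Proof:* Call $j$ *popular* for $a\in A$ if more than a fraction $2^{-\delta n/(2N)}$ of $A$ shares the value $y_j(a)$. Each index has fewer than $2^{\delta n/(2N)}$ such values, and any $N/4$ blocks determine $a$. So at most $2^{N+\delta n/2}$ elements have $N/4$ or more popular indices. Discard these elements.

Partition the remaining elements by their sets of popular indices, and discard the parts of relative size less than $2^{-\delta n/(4N)}$. This loses at most a fraction $2^{N-\delta n/(4N)}$ of $A$. In each remaining part, more than $3N/4$ indices are not popular, and for each of them $y_j(a)$ has min-entropy at least $\delta n/(4N)$. Do the same for $B$ and take products. ∎

**Lemma VI.2.** *On each rectangle of Lemma VI.1, and for every nonempty set $I$ of at most $t$ good committees, the parity $\sum_{i\in I}z_i$ has bias $n^{-\Omega(1)}$, with an absolute constant in the exponent.*

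*Proof:* Let $i=\max I$, let $j\in\Gamma_i$ be good, and let $\Gamma=\bigcup_{i'\in I}\Gamma_{i'}$. We refine the rectangle three times.

First, let $P=(y_{j'})_{j'\in\Gamma}$. This map has at most $tg\ell=O(\delta^2\log(1/\delta)\,n)\le\delta n/8$ output bits. The word $s_j$ is a function of $P(a+b)$, and it is $\gamma_1$-unpredictable because $j$ is good. Apply Theorem V.2 with $\delta/2$ in place of $\delta$. Each resulting rectangle has sides of size at least $2^{\delta n/8}$. On it, the words $s_{j'}$ for $j'\in\Gamma$ are constant, so each $u_{j'}$ is a fixed coordinate projection. Moreover, $u_j(a)$ and $u_j(b)$ have min-entropy at least $\nu_1G_1-1\ge\zeta_2D_1G_1$.

Second, on such a rectangle let $P=(u_{j'})_{j'\in\Gamma}$. This is now a linear map, with at most $ND_1G_1\le\delta n/32$ output bits. The word $s'_j$ is a function of $P(a+b)$ and is $\gamma_2$-unpredictable. Apply Theorem V.2 with $\delta/8$ in place of $\delta$ and with the sampler $S^{(i)}$. On each resulting rectangle, every $w_{i'}$ with $i'\in I$ is a fixed coordinate projection. Both $w_i(a)$ and $w_i(b)$ have min-entropy at least $h=\nu_2G^{(i)}/2$.

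Third, partition each side by the values of $w_{i'}$ for $i'\in I\setminus\{i\}$. By the choice of $\Lambda$, these words have total length at most
$$gD_2\sum_{i'<i}G^{(i')}\le2gD_2G^{(i)}/\Lambda\le h/4.$$
The parts of relative size less than $2^{-h/2}$ therefore cover at most a fraction $2^{-h/4}$ of each side. On a product of two of the other parts, the bits $z_{i'}$ with $i'\ne i$ in $I$ are constant. There, $w_i(a+b)$ is the sum of two independent words, each of min-entropy at least $h/2=n^{2\beta-o(1)}$. By (B6), $z_i$ has bias $n^{-\Omega(\beta)}$ on that product.

The three refinements discard a fraction $2^{-n^{\Omega(1)}}$ in total, and the lemma follows by averaging. ∎

*Proof of Theorem I.1:* Only (P1) remains. On each rectangle of Lemma VI.1, fewer than $N$ committees are not good. By Lemma VI.2 and (B7), the bias of $f(a+b)$ there is
$$O\left(\frac{\log t}{\sqrt t}+\frac{N}{\sqrt R}+R^t\,n^{-\Omega(1)}\right)=o(\delta),$$
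since $t\ge\delta^{-3}$, $R=N^4$, and $R^t=n^{o(1)}$. Averaging over the rectangles and adding the discarded fraction gives error at most $\delta$ for large $n$. ∎

We end with two consequences.

**Corollary VI.3.** *There are explicit circuits of size $O(n)$ for:*

*(i) a two-source extractor on $F^n\times F^n$ for entropy $O(n/(\log n)^c)$, with error $o(1)$;*

*(ii) the adjacency relation of a Cayley graph on $F^n$ in which every clique and every independent set has size $2^{O(n/(\log n)^c)}$.*

*Proof:* For (i), apply Theorem I.1 with length $2n$ to $(a,0)+(0,b)$. For (ii), join distinct $x$ and $x'$ when $f(x+x')=1$. A larger clique or independent set could be split into disjoint halves $A$ and $B$ with $f$ constant on $A+B$. ∎

**Corollary VI.4.** *If (P3) is dropped, then (P1) and (P2) can be achieved by circuits of depth $O(\log n)$.*

*Proof:* By [4, Theorem 2], for large $w$ there is a polynomial of degree $4$ in $w$ variables that is a sumset extractor for entropy $w^{0.9}$ with error $w^{-1/4}$. It has size $O(w^4)$ and depth $O(\log w)$. It can replace (B6), because $h/2\ge|w_i|^{0.9}$ in the proof of Lemma VI.2.

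The map of Theorem III.1 has $O(\log\log n)$ levels, each of depth $O(\log\log n)$. The rest of Figure 1 is a constant number of stages made of the encoder (B2), inner products, parities, multiselection, and a majority. Each of these has depth $O(\log n)$. ∎

## Appendix A

We prove Lemmas III.2 and IV.2. Both proofs use the passage from monotone maps to linear maps due to Dvir and Shpilka [15].

For a strictly increasing partial map $\varphi$ on $[e]$, let $T_\varphi:F^e\to F^e$ move coordinate $p$ to $\varphi(p)$ and set all other coordinates to zero. If the first nonzero position of $u$ is $p$ and $\varphi(p)$ is defined, then the first nonzero position of $T_\varphi u$ is $\varphi(p)$. Recall also that the nonzero words of a subspace $U$ have exactly $\dim U$ distinct first nonzero positions, and exactly $\dim U$ distinct last ones.

*Proof of Lemma III.2:* Take an $(\eta/4)$-connector on $[e]$, with $D$ maps, and let $J=\lceil16D/\eta\rceil$. Cut each of the $V$ blocks of $L$ into $J$ intervals of length $e$. Take also an $(\eta/2)$-connector on $[V]$, and define the *bundle* of $v$ as the set of blocks that it maps to $v$.

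For each bundle, consider the words obtained by applying one of the $D$ maps $T_\varphi$ to one interval of one block of the bundle. Pad this list with zero words so that its length is the same for all bundles. The blocks of $L'$ are all the linear combinations of each list. Their number per bundle depends only on $\eta$, which gives the bound on the cost.

Suppose that $\rho(L,W)\ge\eta$. Then at least $\eta V/2$ blocks have rank at least $\eta Je/2$ on $W$, and at least $3/4$ of the bundles contain such a block. We show that each of these bundles has a combination $\Psi^*$ of rank at least $e/2$ on $W$. This suffices: every combination $\Psi$ then satisfies $\operatorname{rank}\Psi+\operatorname{rank}(\Psi+\Psi^*)\ge e/2$, so the average rank in the bundle is at least $e/4$, and $\rho(L',W)\ge3/16$.

Let $U\subseteq F^{Je}$ be the image of $W$ in a block with $\dim U\ge\eta Je/2$, and write $u^{(j)}$ for the $j$th interval of $u$. Let $U_j$ consist of the words of $U$ whose first $j-1$ intervals vanish, and let $P_j=\{u^{(j)}:u\in U_j\}$. Since $\sum_j\dim P_j=\dim U$, at least $\eta J/4\ge4D$ indices $j$ satisfy $\dim P_j\ge\eta e/4$. For each such $j$, the connector property applied to first nonzero positions gives
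$$\dim\sum_\varphi T_\varphi P_j\ge(1-\eta/4)e\ge3e/4.\tag{3}$$

We define $\Psi_{J+1}=0,\Psi_J,\dots,\Psi_1$ in turn, taking $\Psi_j(u)$ to be either $\Psi_{j+1}(u)$ or $\Psi_{j+1}(u)+T_\varphi u^{(j)}$ for some $\varphi$. For every such choice, $Z_j=\Psi_j(U_j)$ contains $Z_{j+1}$.

Suppose that $j$ satisfies (3) and $\dim Z_{j+1}<e/2$. Then some $T_\varphi P_j$ has dimension at least $e/(4D)$ modulo $Z_{j+1}$. The two candidates for $\Psi_j$ differ by $T_\varphi u^{(j)}$, so one of them gives $\dim Z_j\ge\dim Z_{j+1}+e/(8D)$, and we choose it. As there are at least $4D$ such indices, $\Psi^*=\Psi_1$ has rank at least $e/2$. ∎

*Proof of Lemma IV.2:* Let $e=\lfloor\eta w/2\rfloor\ge\eta w/4$. Pad the input and cut it into at most $2w/e\le8/\eta$ intervals of length $e$. The outputs are the inner products
$$\langle x_I,\ T_\varphi x_{I'}\rangle,$$
where $I$ and $I'$ range over distinct intervals and $\varphi$ ranges over an $(\eta/4)$-connector on $[e]$.

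The projection of $U'$ on some interval $I'$ has dimension at least $\eta e/2$. The subspace $U_0=\{u\in U:u_{I'}=0\}$ has dimension at least $\eta w/2$, so its projection on some other interval $I$ has dimension at least $\eta e/4$. Hence there are $u\in U_0$, $u'\in U'$, and $\varphi$ that maps the first nonzero position of $u'_{I'}$ to the last nonzero position of $u_I$. The supports of $u_I$ and $T_\varphi u'_{I'}$ then meet in exactly one position, and the polar form of the corresponding output equals
$$\langle u_I,T_\varphi u'_{I'}\rangle+\langle u'_I,T_\varphi u_{I'}\rangle=1+0=1.\qquad∎$$

## Appendix B

*Proof of Lemma V.1:* Let $\eta=\epsilon/8$, and take $w$, $Y$, and the maps $E_y$ from (B4). Pad $s$ and cut it into $p=\lceil\sigma/w\rceil$ pieces of length $w$. For $C$ large we have $pw\le2\sigma$ and $pY\le\epsilon G/2$.

Set aside fewer than $pY$ groups. Divide the others into $p$ equal *classes*, and divide each class into $Y$ equal *cells*. Take an $\eta$-connector on $[p]$ with $D$ maps. Whenever one of these maps sends $i$ to $i'$, let piece $i$, with value $z$, select the offset $E_y(z)$ in every group of cell $y$ of class $i'$, for all $y\in[Y]$. Each group receives at most $D$ positions, and we complete them to $D$ with the offset zero. The offsets are linear in $s$ and have the stated cost.

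Let $|T|\ge\epsilon n$. The set $T$ has density at least $\epsilon/2$ in the groups that were not set aside, so it has density at least $2\eta$ in at least $\eta p$ classes. All but fewer than $\eta p$ pieces are connected to such a class; fix one class for each of these pieces. Call a value of the piece *poor* if the positions that it selects lie in $T$ for less than a fraction $\eta$ of the groups of that class. By (B4), each of these pieces has at most $2^{\eta w}$ poor values.

Suppose that at least $\eta p$ of these pieces have values that are not poor. They account for at least $\eta p/D$ distinct classes, so
$$|T\cap S(s)|\ge\eta^2G/(2D).$$
We take $\nu=\eta^2/(2D)$. In every other word $s$, all but at most $2\eta p$ pieces have poor values. The number of such words is at most
$$2^p\cdot2^{2\eta pw}\cdot2^{\eta pw}\le2^{4\eta pw}\le2^{\epsilon\sigma},$$
where we used $w\ge1/\eta$. ∎
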